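\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Exact entropy and parity ordering of hard spheres in Hamming space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the entropy of hard spheres of diameter $d\simeq\delta n$ in the
$n$-dimensional binary Hamming space, at densities up to a constant times $n$
above the Gilbert--Varshamov bound. For odd $d$ we prove that the Bethe liquid
entropy is exact: all loop corrections together are exponentially small per
sphere. For even $d$ the liquid entropy is wrong at leading order. The true
entropy follows a Curie--Weiss law, with a continuous transition at
$1/(1-2\delta)$ times the Gilbert--Varshamov density. For small $\delta$ it is
still positive beyond the point where the liquid entropy vanishes. We also prove
that validity of the liquid formula at one explicit density would make the
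Gilbert--Varshamov exponent optimal. That density is outside the range we reach,
and the optimality of the exponent remains open.
\end{abstract}

\maketitle

\section{Introduction}\label{S0}

How many hard spheres fit in a space of high dimension is an old question of
geometry, coding theory and statistical physics. In the binary Hamming space,
with a diameter proportional to the dimension $n$, the known bounds are
exponentially far apart. The lower bound of Gilbert and Varshamov (GV) has been
raised by a factor of order $n$ \cite{JV}, recently also for linear codes
\cite{Lin}. The upper bound of McEliece, Rodemich, Rumsey and Welch (MRRW)
\cite{MRRW} was lowered exponentially in 2026 \cite{New}. It is not known whether
the GV exponent is the true one.

Statistical physics asks for the number of packings at each density. Parisi and
Zamponi computed a liquid entropy in the hypernetted chain approximation
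\cite{PZ}. Ramezanpour and Zecchina found a liquid solution of the Belief
Propagation (BP) equations, and for even diameters also a solution that favors one
parity \cite{RZ}. Ramezanpour and Moghimi-Araghi \cite{RM} included the loops
through an exact tree representation. Their approximate solutions all returned the
liquid entropy, which they took as support for the optimality of the GV exponent.
These calculations do not control their errors.

Rigorous results are more limited. The cluster expansion applies at densities of
the order of the GV bound \cite{PS}, and the birthday inequality was proved at
lower ones \cite{Pe}. At $n$ times the GV density there are sharp lower bounds on
the number of independent sets of triangle-free graphs \cite{TF}, and an existence
theorem for graphs of small codegree \cite{CJMS}; see also \cite{KP}. The least
eigenvalue of the exclusion graph gives counting upper bounds \cite{Sa} and, by
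recent work, rapid mixing and analyticity up to a spectral threshold of the
fugacity \cite{CC,GJ}. Sublattice order has been located sharply on the bipartite
lattice $\mathbb{Z}^n$ \cite{Ke}. We know of no determination of the entropy of the
present model beyond the cluster expansion regime.

Here we prove matching upper and lower bounds on this entropy. They pass through
the parity transition for even diameters. For odd diameters close to $n/2$ they
extend beyond the range given by the least-eigenvalue estimate by an unbounded
factor.

After stating the problem and the results, we give in Sec.~\ref{S1} an exact
formula for the grand partition function. Sections~\ref{S2} and \ref{S3} contain
the upper and lower bounds, and Sec.~\ref{S4} concludes. Two geometric estimates
are proved in Appendices~\ref{app1} and \ref{app2}.

\subsection{The problem statement}

Let $\Omega=\{0,1\}^n$, with Hamming distance $D$. A sphere of diameter $d$ at
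$\sigma$ excludes other centers from $B(\sigma)=\{\sigma':D(\sigma,\sigma')<d\}$.
We write $V=|B(\sigma)|$ and $v=V/2^n$. Let $Z_n(N,d)$ count the sequences
$(\sigma_1,\dots,\sigma_N)$ with all mutual distances at least $d$. The entropy is
$S=\ln Z_n(N,d)$, and $N_{\max}$ is the largest $N$ with $Z_n(N,d)>0$. The GV bound
is $N_{\max}\ge 1/v$, so we measure the density by
\begin{equation}
x=Nv .
\end{equation}
Throughout, $n\to\infty$ and $d/n\to\delta\in(0,1/2)$. With
$H(r)=-r\ln r-(1-r)\ln(1-r)$ we have $v=e^{-n[R_{GV}+o(1)]}$, where
$R_{GV}=\ln2-H(\delta)$. The letter $c$ denotes positive constants that depend only
on the fixed parameters.

The liquid entropy of Refs.~\cite{RZ,RM} is
\begin{equation}\label{liq}
\frac{S^{LBP}}{N}=n\ln2+\frac{N-1}{2}\ln(1-v)=n\ln 2-\frac x2+O\big((1+x)v\big).
\end{equation}
It vanishes at $N_{\max}^{LBP}\simeq(2\ln2)\,n/v$.

Three quantities appear in our results. The first two are
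\begin{align}
\theta&=\frac1V\binom{n-1}{d-1}\longrightarrow 1-2\delta,\\
\phi(x)&=\min_{|m|\le1}\Big[\ln2-H\Big(\frac{1+m}2\Big)+\frac x2(1-\theta m^2)\Big].
\label{phi}
\end{align}
For the third, put $\tau=\frac12-\sqrt{\delta(1-\delta)}$ and
$g(r)=\frac12[H(r)-R_{GV}]$, and define
\begin{equation}\label{kappa}
\kappa(\delta)=\inf_{\tau\le r\le1/2}\ \sup_{0<u\le1}\ \frac{1+u}{2u}\,[\,g(r)+r\ln u\,].
\end{equation}
Appendix~\ref{app2} shows that $0<g(\tau)\le\kappa\le H(\delta)/2$. The value
$g(\tau)$ is half the gap between the first MRRW rate $H(\tau)$ and $R_{GV}$. It
comes from the choice $u=1$, which uses only the least eigenvalue. As
$\delta\to0$ we have $\kappa\sim H(\delta)/2$. As $\epsilon=\frac12-\delta\to0$ we
have $\kappa\ge\epsilon/25$, whereas $g(\tau)\sim\epsilon^2\ln(1/\epsilon)$.

\subsection{Summary of the results}

The error terms in Theorems 1, 2 and 3(a) are uniform in $N$.

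\begin{itemize}
\item \textbf{Theorem 1 (odd diameters).} Let $d$ be odd and $\alpha<\kappa(\delta)$.
For $x\le\alpha n$,
\begin{equation}
S/N=n\ln2-x/2+O(e^{-cn}).
\end{equation}

\item \textbf{Theorem 2 (even diameters).} Let $d$ be even. There is
$c_0=c_0(\delta)>0$ such that for $x\le c_0n$,
\begin{equation}\label{even}
S/N=n\ln2-\phi(x)+O(e^{-cn}).
\end{equation}
For $\alpha<\kappa(\delta)$ and $(1-\theta)x\le\alpha n$, the same formula holds
with an additional error between $0$ and $\ln2$.

\item \textbf{Theorem 3 (higher densities).} Let $d$ have either parity.

(a) For $\alpha<H(\delta)$ and $x\le\alpha n$, we have
$S/N\ge n\ln2-x/2-O(e^{-cn})$.

(b) Suppose that $R=\liminf n^{-1}\ln N_{\max}$ exceeds $R_{GV}$, and put
$\mu=\ln2-R$. If $x/n\to\alpha>\mu$, then
\begin{equation}
\liminf\frac{S}{nN}\ge\ln2-\frac\alpha2+\frac{(\alpha-\mu)^2}{2\alpha}.
\end{equation}
\end{itemize}

In Eq.~(\ref{phi}), $m$ is the mean parity of the centers. For $\theta x\le1$ the
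minimum is at $m=0$ and $\phi=x/2$. Just above this point
$\phi\simeq x/2-\frac34(\theta x-1)^2$. There is thus a second-order transition at
$x=1/(1-2\delta)$, where the BP analysis of Ref.~\cite{RZ} predicted one.

On the scale $\tilde v=x/n$, Ref.~\cite{RM} gives $S\simeq nN(\ln2-\tilde v/2)$ for
every $d$. For even $d$ the correct result is
\begin{equation}\label{lead}
S=nN\,[\ln2-\delta\tilde v+o(1)],\qquad \tilde v<\kappa/(2\delta).
\end{equation}
For small $\delta$ this range contains the whole interval $\tilde v\le2\ln2$, and
the entropy does not vanish at its end.

\section{An exact representation of the partition function}\label{S1}

We work at fugacity $\lambda$, with $\Xi=\sum_I\lambda^{|I|}$ summed over unlabeled
packings $I$. Then
\begin{equation}\label{canon}
Z_n(N,d)\le N!\,\lambda^{-N}\,\Xi .
\end{equation}
We also write $B$ for the matrix with entries $\mathbb{I}(D(\sigma,\sigma')<d)$.
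For a profile $p:\Omega\to[0,\lambda]$ put $|p|=\sum_\sigma p(\sigma)$ and
\begin{equation}
\mathcal G(p)=\sum_\sigma\psi(p(\sigma)),\qquad \psi(p)=p\,[1+\ln(\lambda/p)].
\end{equation}
With $Q=\lambda2^n$ we have $0\le\mathcal G\le Q$, $|p|\le Q$ and
$\langle p,Bp\rangle\le\lambda VQ$.

Draw $I$ from the Gibbs measure and reveal each of its spheres at an independent
uniform time in $[0,1]$. This is the negative-fields localization of
Ref.~\cite{CE}, also used in Ref.~\cite{CC}. Let $I_t$ be the set revealed by time
$t$, and $\mathcal F_t$ the history.

Given $\mathcal F_t$, the rest $I\setminus I_t$ is a Gibbs packing of fugacity
$(1-t)\lambda$ on the points left free by $I_t$. Let $U(t,I_t)$ be the logarithm of
its partition function. A free point $\sigma$ is revealed at rate
\begin{equation}
p_t(\sigma)=\frac{\mathbb P(\sigma\in I\setminus I_t\mid\mathcal F_t)}{1-t}
=\lambda\,e^{U(t,I_t\cup\{\sigma\})-U(t,I_t)}\le\lambda ,
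\end{equation}
and $p_t=0$ at the other points. Each $p_t(\sigma)$ is a martingale, because given
$I$ so is $\mathbb I(\sigma\in I\setminus I_t)/(1-t)$.

\medskip\noindent\textbf{Lemma 1.} Let $G(t)=\E\,\mathcal G(p_t)$. Then
\begin{equation}
\ln\Xi=\int_0^1G(t)\,dt,\qquad G'(t)\le-\E\langle p_t,Bp_t\rangle .
\end{equation}

\noindent\emph{Proof.} The process $I_t$ is a finite-state jump process with smooth
rates. Between jumps $\partial_tU=-|p_t|$, and a jump at $\sigma$ changes $U$ by
$\ln(p_t(\sigma)/\lambda)$. Hence $\frac{d}{dt}\E\,U(t,I_t)=-G(t)$. The identity
follows from $U(0,\emptyset)=\ln\Xi$ and $U(1,\cdot)=0$.

Let $p^\rho$ be the profile just after a jump at $\rho$. By the martingale
property, the drift of $p$ between jumps is $-\sum_\rho p(\rho)(p^\rho-p)$.
Therefore
\begin{equation}
G'=\E\sum_{\rho,\sigma\ {\rm free}}p(\rho)
\Big\{\psi(p^\rho(\sigma))-\psi(p(\sigma))-\psi'(p(\sigma))\,[p^\rho(\sigma)-p(\sigma)]\Big\}.
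\end{equation}
Every brace is nonpositive, since $\psi$ is concave. If $\sigma\in B(\rho)$, then
$p^\rho(\sigma)=0$ and the brace equals $-p(\sigma)$. \hfill$\square$

\medskip
In particular $G$ decreases, and for every $t_0\in[0,1)$,
\begin{equation}\label{master}
\ln\Xi\le t_0Q+G(t_0)-\int_{t_0}^1(1-t)\,\E\langle p_t,Bp_t\rangle\,dt .
\end{equation}

\section{Upper bounds on the entropy}\label{S2}

If $N\le v^{-1/2}$, then $x$ is exponentially small, and Theorems 1, 2 and 3(a)
follow from $(1-x)^N\le Z_n(N,d)/2^{nN}\le1$. From now on $N>v^{-1/2}$, so that
$(n+\ln N)/N=O(e^{-cn})$.

\subsection{Odd diameters}\label{S21}

The next lemma, proved in Appendix~\ref{app2}, says that a bounded profile has
almost as much overlap as the uniform one of the same mass.

\medskip\noindent\textbf{Lemma 2.} Let $d$ be odd and $0<\alpha<\kappa(\delta)$.
There is $\eta=e^{-cn}$ such that, for large $n$, whenever $0\le p\le\lambda$ and
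$\lambda V\le e^{\alpha n}$,
\begin{equation}
\langle p,Bp\rangle\ge(1-\eta)\,v|p|^2-\eta|p| .
\end{equation}

Let $x\le\alpha n$, and take $\eta$ from Lemma 2 for some
$\alpha'\in(\alpha,\kappa)$. Choose $\lambda$ so that $Q=Ne^{(1-\eta)x-\eta}$. Then
$\lambda V\le xe^x\le e^{\alpha'n}$, so the lemma applies to every $p_t$.

By translation symmetry $p_0$ is constant, and $\E|p_t|=|p_0|=:\bar N$.
Equation~(\ref{master}) with $t_0=0$ and Jensen's inequality give
\begin{equation}
\ln\Xi\le\bar N\,[1+\eta+\ln(Q/\bar N)]-\tfrac12(1-\eta)\,v\bar N^2 .
\end{equation}
The right side is concave in $\bar N$, and our choice of $Q$ puts its maximum at
$\bar N=N$. Equation~(\ref{canon}) and Stirling's formula now yield
$S/N\le n\ln2-x/2+O(e^{-cn})$. This is the upper bound in Theorem 1.

\subsection{A mean-field bound}\label{S22}

Lemma 2 fails for even $d$, because $B$ then has negative eigenvalues of order $V$.
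We use instead that there are few large eigenvalues, so their modes are determined
very early in the process. Conditioning is used in a similar way in Ref.~\cite{KS}.

The eigenvectors of $B$ are the characters $\chi_y(\sigma)=(-1)^{y\cdot\sigma}$,
with eigenvalues $\Lambda_y$. Appendix~\ref{app1} gives $\gamma=e^{-cn}$, with $c$
depending only on $\delta$, such that
\begin{equation}\label{four}
\sum_y\Lambda_y^4\le\gamma^5\,2^nV^3 .
\end{equation}

\medskip\noindent\textbf{Lemma 3.} For every $\lambda>0$,
\begin{equation}
\ln\Xi\le\max_{0\le p\le\lambda}\Big\{\mathcal G(p)-\tfrac12\langle p,Bp\rangle\Big\}
+O\big(\gamma Q(1+\lambda V)\big).
\end{equation}

\noindent\emph{Proof.} Take $t_0=\gamma$, and for $t>t_0$ put
$\Delta=p_t-p_{t_0}$. By the martingale property,
\begin{equation}
\E\langle p_t,Bp_t\rangle=\E\langle p_{t_0},Bp_{t_0}\rangle+\E\langle\Delta,B\Delta\rangle .
\end{equation}
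For a character $\chi$ write $\chi(J)=\sum_{\sigma\in J}\chi(\sigma)$, and let
\begin{equation}
Y=\frac{\chi(I\setminus I_t)}{1-t}-\frac{\chi(I_{t_0})}{t_0}.
\end{equation}
Given $I$, both fractions have mean $\chi(I)$. Their variances are at most
$|I|/(1-t)$ and $|I|/t_0$, and $\E|I|\le Q$. The second fraction is
$\mathcal F_{t_0}$-measurable, so
$\langle\Delta,\chi\rangle=\E[Y|\mathcal F_t]-\E[Y|\mathcal F_{t_0}]$. It follows that
\begin{equation}
(1-t)\,\E\langle\Delta,\chi\rangle^2\le(1-t)\,\E Y^2\le4Q/\gamma .
\end{equation}

Now expand
$\langle\Delta,B\Delta\rangle=2^{-n}\sum_y\Lambda_y\langle\Delta,\chi_y\rangle^2$.
By Eq.~(\ref{four}), the eigenvalues with $|\Lambda_y|>\gamma V$ satisfy
$\sum|\Lambda_y|\le\gamma^22^n$. The other modes contribute at most
$\gamma V\|\Delta\|_2^2\le\gamma\lambda VQ$ in absolute value. Thus
$(1-t)|\E\langle\Delta,B\Delta\rangle|\le\gamma Q(4+\lambda V)$. Insert this in
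Eq.~(\ref{master}) and use $\int_{t_0}^1(1-t)\,dt\ge\frac12-\gamma$.
\hfill$\square$

\subsection{Even diameters}\label{S23}

Label a point by its first $n-1$ coordinates $\rho$ and by the parity $\pm$ of all
$n$ coordinates. Let $d$ be even. Two points exclude each other exactly when
$D(\rho,\rho')<d-1$, or when $D(\rho,\rho')=d-1$ and their parities differ.
Consequently
\begin{equation}\label{sandwich}
Z_{n-1}(N,d-1)\le Z_n(N,d)\le2^NZ_{n-1}(N,d-1).
\end{equation}
Let $B',V',v'$ refer to dimension $n-1$ and diameter $d-1$. Each $\rho$ has
$\theta V$ points at distance $d-1$, so $V=2V'+\theta V$ and $v'=(1-\theta)v$. With
$\bar p=p_++p_-$,
\begin{equation}\label{split}
\langle p,Bp\rangle=\langle\bar p,B'\bar p\rangle
+2\sum_{D(\rho,\rho')=d-1}p_+(\rho)\,p_-(\rho').
\end{equation}

Suppose $\lambda V\le e^{\kappa(n-1)/2}$. Lemma 2 applies to $\bar p\le2\lambda$
with $\alpha=\kappa/2$. Together with $|p|^2\ge2N|p|-N^2$ it gives
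\begin{equation}
\langle\bar p,B'\bar p\rangle\ge2v'N|p|-v'N^2-\eta Q(1+\lambda V).
\end{equation}
Put $\xi=\theta V\lambda e^{-v'N}$, $a=\theta Vp_+(\rho)$ and
$b=\theta Vp_-(\rho')$. Denote by an overline the average over the ordered pairs in
Eq.~(\ref{split}). Both $\rho$ and $\rho'$ are uniform under this average, so
\begin{equation}\label{pairs}
\mathcal G(p)-\tfrac12\langle p,Bp\rangle\le\tfrac12v'N^2
+\frac{\overline{(a+b)\ln\xi-F(a,b)}}{2\theta v}+\eta Q(1+\lambda V),
\end{equation}
where $F(a,b)=a\ln a+b\ln b-a-b+ab$. As in the theory of Kac potentials
\cite{LP}, it remains to optimize over a single pair.

Let $f(s)=\min_{a+b=s}F(a,b)$. Writing $a,b=s(1\pm m)/2$, we find
\begin{equation}\label{fs}
\frac{f(s)}s=\ln s-1+\min_{|m|\le1}\Big[-H\Big(\frac{1+m}2\Big)+\frac s4(1-m^2)\Big].
\end{equation}
We claim that $f$ is convex. At a minimizer with $a\ge b$ we have
$f'(s)=\ln a+b$. For $s\le2$ the minimizer is $a=b=s/2$, so $f'$ increases.

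For $s>2$ the minimizer is given by the positive root of $m=\tanh(sm/2)$, that is,
$\ln(a/b)=a-b=:h>0$. Hence
\begin{equation}
a=\frac h{1-e^{-h}},\qquad b=\frac h{e^h-1}<1,\qquad
ab=\Big(\frac{h/2}{\sinh(h/2)}\Big)^2<1 .
\end{equation}
Both $a$ and $s=h\coth(h/2)$ increase with $h$. Differentiating
$a-\ln a=b-\ln b$ gives
\begin{equation}
\frac{d}{da}(\ln a+b)=\frac{1-ab}{a(1-b)}>0 .
\end{equation}
Since $f'$ is continuous at $s=2$, the claim follows.

Now put $s_0=2\theta x$, and choose $\lambda$ so that $\ln\xi=f'(s_0)$. Then
$\xi=ae^b\le es_0$, and therefore $\lambda V\le2xe^{1+x}$ and $Q\le2Ne^{1+x}$. The
constants in $\gamma$ and $\eta$ depend only on $\delta$. So for $x\le c_0n$, with
$c_0$ small, the assumption on $\lambda V$ holds, and the errors in Lemma 3 and
Eq.~(\ref{pairs}) are $O(Ne^{-cn})$.

By convexity, $(a+b)\ln\xi-F(a,b)\le s_0\ln\xi-f(s_0)$ for all $a,b\ge0$.
Comparing Eqs.~(\ref{phi}) and (\ref{fs}) gives
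$f(s_0)/s_0=\ln(\theta x)-1+\phi(x)-v'N/2$. Altogether,
\begin{equation}
\ln\Xi\le N\,[\ln(Q/N)+1-\phi(x)]+O(Ne^{-cn}).
\end{equation}
With Eq.~(\ref{canon}) this proves the upper bound in Eq.~(\ref{even}).

\section{Lower bounds on the entropy}\label{S3}

\subsection{A weighted sequential packing}

We add spheres one at a time and reweight the free points so that no density mode
can grow. Such weights go back to Johansson's work on graph coloring \cite{Jo}. The
variance estimate through overlaps follows the idea of Ref.~\cite{CJMS}.

\medskip\noindent\textbf{Lemma 4.} Let $A_1,\dots,A_N\subseteq\Omega$ have size at
least $2^{n-1}$, and suppose that at most two of these sets are distinct. Put
\begin{equation}
v_{jk}=\max_{\sigma\in A_k}\frac{|B(\sigma)\cap A_j|}{|A_j|}\le2v .
\end{equation}
Fix $\alpha<H(\delta)$. If $x\le n$ and $\sum_jv_{jk}\le\alpha n$ for all $k$, then
the number of packings with $\sigma_k\in A_k$ for all $k$ is at least
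\begin{equation}
\Big(\prod_k|A_k|\Big)\exp\Big[-\sum_{j<k}v_{jk}-O(Ne^{-cn})\Big].
\end{equation}

\noindent\emph{Proof.} Choose $\epsilon\in(0,1/2)$ with
$\alpha+H(\epsilon)<H(\delta)$. Call two points far if $D\ge\epsilon n$, and near
otherwise. By Appendix~\ref{app1} there is $\zeta=e^{-cn}\ge v$ such that
\begin{equation}\label{zeta}
|B(\sigma)\cap B(\sigma')|\le\zeta V\ \text{ for far pairs},\qquad
2e^{[\alpha+H(\epsilon)]n}\le\zeta^2V .
\end{equation}
In this proof let $\eta=\zeta^{1/4}$.

Start with weights $w_0=1$ on $\bigcup_kA_k$ and $w_0=0$ elsewhere. Write $w(T)$
for the total weight of a set $T$. At step $k$, choose $\sigma_k\in A_k$ with
probability proportional to $w_{k-1}$, and set
\begin{equation}
q_k(\sigma)=\frac{w_{k-1}(B(\sigma)\cap A_k)}{w_{k-1}(A_k)},\qquad
w_k(\sigma)=w_{k-1}(\sigma)\,\frac{\mathbb I(\sigma_k\notin B(\sigma))}{1-q_k(\sigma)} .
\end{equation}
The chosen points form a packing, and each $w_k(\sigma)$ is a martingale.

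We follow $O(4^n)$ test sets $T$, each with a scale $M_T\ge|T|$:
\begin{itemize}
\item $T=A_j$, with $M_T=|A_j|$;
\item $T=B(\sigma)\cap A_j$, with $M_T=V$;
\item $T=B(\sigma)\cap B(\sigma')\cap A_j$ for a far pair, with $M_T=\zeta V$.
\end{itemize}
Call time $k$ regular if $w_k(T)\le|T|+\eta M_T$ for all test sets and
$w_k(A_j)\ge(1-\eta)|A_j|$ for all $j$. Stop at the first irregular time.

Suppose that all times before $k$ are regular. For $\sigma\in A_l$ we then have
$q_j(\sigma)\le v_{jl}+O(\eta v)$ for $j\le k$, and so
\begin{equation}\label{wbound}
w_k(\sigma)\le\exp\Big[\sum_{j\le k}v_{jl}+O(n\eta)\Big]\le2e^{\alpha n}.
\end{equation}
At step $k$, the weight $w(T)$ can increase by at most $O(vM_T)$. Its conditional
variance is at most
\begin{equation}
4\sum_{\sigma,\sigma'\in T}w_{k-1}(\sigma)\,w_{k-1}(\sigma')\,
\mathbb P\big(\sigma_k\in B(\sigma)\cap B(\sigma')\mid\sigma_1,\dots,\sigma_{k-1}\big).
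\end{equation}
By regularity, this probability is $O(\zeta v)$ for far pairs and $O(v)$ for near
pairs. By Eqs.~(\ref{zeta}) and (\ref{wbound}), the points near a given $\sigma$
have total weight at most $\zeta^2V\le\zeta M_T$. So the variance is
$O(\zeta vM_T^2)$ per step and $O(n\zeta M_T^2)$ in total.

We use Freedman's inequality \cite{Fr}. If a martingale starts at zero, has
increments at most $L$, and has conditional variances summing to at most $W$, then
it ever reaches $a>0$ with probability at most $\exp[-a^2/(2W+2La/3)]$. Thus a
given test set violates its upper bound with probability at most
$\exp(-c\eta^{-2}/n)$, which is small enough for a union bound. By Kolmogorov's
maximal inequality, the lower bounds on $w_k(A_j)$ fail with probability
$O(n\eta^2)$. Hence all times are regular with probability $1-O(n\eta^2)$.

By Eq.~(\ref{wbound}), any one regular trajectory has probability at most
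\begin{equation}
\prod_k\frac{w_{k-1}(\sigma_k)}{(1-\eta)|A_k|}
\le\Big(\prod_k|A_k|\Big)^{-1}\exp\Big[\sum_{j<k}v_{jk}+O(Nn\eta)\Big].
\end{equation}
Dividing the total probability by this bound proves the lemma. \hfill$\square$

\subsection{The liquid and the ordered phase}

Taking every $A_k=\Omega$ gives $v_{jk}=v$, which proves Theorem 3(a). Since
$\kappa<H(\delta)$, this and Sec.~\ref{S21} prove Theorem 1.

Let $d$ be even and $x\le c_0n$, where we may assume $2c_0<H(\delta)$. Fix parities
$\varepsilon_1,\dots,\varepsilon_N=\pm1$ with mean $m$, and let $A_k$ be the class
of parity $\varepsilon_k$. A ball contains $V'$ points with the parity of its
center and $V'+\theta V$ points of the other parity. Hence
\begin{equation}
v_{jk}=v(1-\theta\varepsilon_j\varepsilon_k),\qquad
\sum_{j<k}v_{jk}\le\frac{Nx}2(1-\theta m^2).
\end{equation}
There are at least $e^{NH((1+m)/2)}/(N+1)$ parity sequences with mean $m$. Apply
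Lemma 4 to each, with $m$ within $2/N$ of a minimizer in Eq.~(\ref{phi}). The
rounding costs $O((x+\ln N)/N)$ per sphere, and we obtain the lower bound in
Eq.~(\ref{even}). In particular, packings with this mean parity alone carry the
full entropy, up to the stated error.

It remains to treat $x>c_0n$. By symmetry take $m\ge0$, and put
$\omega=(1-m)/2\le1/2$. Then $\frac12(1-m^2)\ge\omega$, and
$H(\omega)-\theta x\omega\le\ln(1+e^{-\theta x})$. Comparison with $m=1$ gives
\begin{equation}
\phi(x)=\ln2+\tfrac12(1-\theta)x+O(e^{-\theta x}).
\end{equation}
Now apply Theorem 1 to $Z_{n-1}(N,d-1)$, whose density is $(1-\theta)x$, and use
Eq.~(\ref{sandwich}). This completes the proof of Theorem 2.

\subsection{Coexistence with a dense packing}

To prove Theorem 3(b), we put the excess spheres on a dense code in a small region
and fill the rest of the space with liquid. Note that $0<\mu<H(\delta)$, the first
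inequality by the sphere-packing bound.

Let $j=\lfloor\sqrt n\rfloor$. By the pigeonhole principle and a translation, there
is a packing $\mathcal C$ of at least $e^{[R-o(1)]n}$ points that vanish on the
first $j$ coordinates. Put $N_1=\lfloor\mu n/v\rfloor$, so that
$N_1/N\to\mu/\alpha$. Place the first $N-N_1$ spheres at distinct points of
$\mathcal C$. Since $N$ is exponentially smaller than $|\mathcal C|$, there are at
least $e^{[R-o(1)]n(N-N_1)}$ ways to do so.

These spheres exclude a vanishing fraction of $\Omega$. To see this, let
$z=d/(n-d)$, and fix $r<1/2$ such that $2z^r/(1+z)\le1-c$ for large $n$. This is
possible because $2\sqrt z/(1+z)\to2\sqrt{\delta(1-\delta)}<1$. A fraction $o(1)$ of
the points have fewer than $rj$ ones among the first $j$ coordinates. Of the other
points, one sphere excludes at most
\begin{equation}
2^jz^{rj-d}(1+z)^{n-j}\le n^2V(1-c)^j,
\end{equation}
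by Eq.~(\ref{chern}) below. The total excluded fraction is therefore
$o(1)+O(n^3(1-c)^j)=o(1)$.

Apply Lemma 4 to the remaining $N_1$ spheres, with every $A_k$ equal to the free
set. All its interaction parameters are at most $(1+o(1))v$, and $\mu<H(\delta)$.
We get
\begin{equation}
\liminf\frac S{nN}\ge\Big(1-\frac\mu\alpha\Big)R+\frac\mu\alpha\Big(\ln2-\frac\mu2\Big)
=\ln2-\frac\alpha2+\frac{(\alpha-\mu)^2}{2\alpha},
\end{equation}
as claimed.

\section{Conclusion}\label{S4}

For odd diameters the loop corrections sought in Ref.~\cite{RM} are exponentially
small throughout $x\le\alpha n$, for any $\alpha<\kappa$. For even diameters the
liquid gives way to a parity-ordered phase at a bounded density, and
Eq.~(\ref{lead}) replaces the liquid formula.

The zero of the liquid entropy is not the maximum density. For even $d$,
Theorem 3(a) and Eq.~(\ref{sandwich}) give packings of entropy of order $nN$ up to
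$N\simeq[H(\delta)/2\delta]\,n/v$. This exceeds $N_{\max}^{LBP}$ for all
$\delta\le0.15$. The mere existence of such packings is also within reach of
Ref.~\cite{CJMS}, and we have not improved the order $n/v$ of the known bound on
$N_{\max}$. For either parity the liquid formula must fail when
$2H(\delta)<\tilde v<2\ln2$, since $Z_n(N,d)$ is zero or at least $N!$; compare
Ref.~\cite{PZ}.

Theorem 3(b) gives a precise link between the liquid and the GV conjecture.
Suppose that Eq.~(\ref{liq}) is correct to leading order at one density
$\tilde v=\alpha\le H(\delta)$. Applying the theorem to subsequences shows that
$\limsup n^{-1}\ln N_{\max}\le\ln2-\alpha$. Validity at $\tilde v=H(\delta)$ would
therefore prove the conjecture.

The same implication shows what an extension of Theorem 1 would require. Delsarte's
linear program cannot bound the rate below the mean of the GV and first MRRW rates
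\cite{Sam}, which is $\ln2-[H(\delta)-g(\tau)]$. As $\delta\to0$, both $\kappa$ and
$H(\delta)-g(\tau)$ are asymptotic to $H(\delta)/2$. Enlarging our range by any
fixed factor for small $\delta$ would thus give an upper bound on codes beyond the
reach of that program. The entropy for odd $d$ and $\kappa\le\tilde v\le H(\delta)$
remains undetermined.

\appendix

\section{Overlaps of excluded volumes}\label{app1}

Let $z=d/(n-d)<1$. The standard estimate $e^{nH(d/n)}\le(n+1)\binom nd$ gives, for
large $n$,
\begin{equation}\label{chern}
z^{-d}(1+z)^n=e^{nH(d/n)}\le n^2V .
\end{equation}
Let $D(\sigma,\sigma')=l$. Every $\rho\in B(\sigma)\cap B(\sigma')$ satisfies
$z^{[D(\rho,\sigma)+D(\rho,\sigma')]/2-d}\ge1$. Summing this power of $z$ over all
$\rho\in\Omega$, we obtain
\begin{equation}
|B(\sigma)\cap B(\sigma')|\le z^{-d}(1+z)^{n-l}(2\sqrt z)^l
\le n^2V\Big(\frac{2\sqrt z}{1+z}\Big)^l .
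\end{equation}
For fixed $\epsilon>0$ and $l\ge\epsilon n$, this is at most $e^{-cn}V$.

Put $K(\sigma)=|B(0)\cap B(\sigma)|$. Then $K\le V$ and $\sum_\sigma K(\sigma)=V^2$.
Splitting the sum at weight $\delta n/2$ gives
\begin{equation}
\sum_y\Lambda_y^4=\operatorname{tr}B^4=2^n\sum_\sigma K(\sigma)^2
\le2^n\big(e^{-cn}V^3+e^{nH(\delta/2)}V^2\big).
\end{equation}
Since $H(\delta/2)<H(\delta)$, this proves Eq.~(\ref{four}).

\section{The spectrum for odd diameters}\label{app2}

\emph{Proof of Lemma 2.} The eigenvalue $\Lambda_y$ depends only on the weight $j$
of $y$, and we write it $\Lambda_j$. We have $\Lambda_0=V$. For $j\ge1$, $\Lambda_j$
is the coefficient of $X^{d-1}$ in $(1-X)^{j-1}(1+X)^{n-j}$. This is the Krawtchouk
polynomial of degree $d-1$ and length $n-1$, evaluated at $j-1$.

In the variable $n+1-2j$ this polynomial has even degree and positive leading
coefficient. By the three-term recurrence, its zeros are the eigenvalues of a
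symmetric tridiagonal matrix with zero diagonal and off-diagonal entries
$\sqrt{l(n-l)}$, $1\le l\le d-2$. Hence $\Lambda_j<0$ requires
$|n+1-2j|\le2\sqrt{d(n-d)}$. In terms of $r=\min(j,n-j)/n$, this means
$r\ge\tau-o(1)$.

From $\operatorname{tr}B^2=2^nV$ we get $\binom nj\Lambda_j^2\le2^nV$. So, uniformly
in $j$,
\begin{equation}\label{eig}
|\Lambda_j|/V\le e^{-n[g(r)+o(1)]}.
\end{equation}

Let $W_j=\sum_{|y|=j}\langle p,\chi_y\rangle^2$. Bonami's hypercontractive
inequality \cite{Bo} states that, for any real function $p$ and $0<u\le1$,
\begin{equation}
\sum_yu^{|y|}\big(2^{-n}\langle p,\chi_y\rangle\big)^2
\le\Big(2^{-n}\sum_\sigma|p(\sigma)|^{1+u}\Big)^{2/(1+u)} .
\end{equation}
Apply it to $p$ if $j\le n/2$. Otherwise apply it to $p$ times the parity
character, which exchanges the levels $j$ and $n-j$. With $\beta=2u/(1+u)\le1$ and
$0\le p\le\lambda$, we find
\begin{equation}\label{level}
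vW_j\le u^{-rn}(\lambda V)^\beta\,|p|\,(v|p|)^{1-\beta}
\le e^{n(\alpha\beta-r\ln u)}\big(|p|+v|p|^2\big).
\end{equation}

Since $\alpha<\kappa$, every $r\in[\tau,1/2]$ admits a $u$ with
$\alpha\beta-r\ln u<g(r)$. By continuity and compactness, finitely many values of
$u$ give a uniform margin, also for $r$ slightly below $\tau$.
Equations~(\ref{eig}) and (\ref{level}) then bound each negative term of
\begin{equation}
\langle p,Bp\rangle=v|p|^2+\sum_{j\ge1}\frac{\Lambda_j}V\,vW_j
\end{equation}
by $e^{-cn}(|p|+v|p|^2)$ in absolute value. There are at most $n$ such terms.
\hfill$\square$

\medskip
\emph{Bounds on $\kappa$.} Taking $u=1$ gives $\kappa\ge g(\tau)$. For $0<s<1$,
\begin{equation}
\ln2-H\Big(\frac{1-s}2\Big)=\sum_{k\ge1}\frac{s^{2k}}{2k(2k-1)}<s^2\ln2 .
\end{equation}
Since $(1-2\delta)^2+(1-2\tau)^2=1$, it follows that $g(\tau)>0$. The same series
gives $g(\tau)=H(\delta)/2-\delta+o(\delta)$ as $\delta\to0$.

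At $r=1/2$ and $u=e^{-s}$, the expression in Eq.~(\ref{kappa}) equals
$(1+e^s)(H(\delta)-s)/4$. It decreases for $s\ge0$, so $\kappa\le H(\delta)/2$.

Finally let $\epsilon=\frac12-\delta$, and suppose $\tau\le e^{-5}$. For $r\ge\tau$
we have $r\ge\epsilon^2$ and $R_{GV}\le4\epsilon^2\ln2\le3r$. Therefore
$g(r)\ge\frac r2[\ln(1/r)-3]$. If $r\le e^{-5}$, the choice $u=e^{5/2}\sqrt r$ gives
a value of at least $\sqrt r/(2e^{5/2})\ge\epsilon/25$. If $r>e^{-5}$, the choice
$u=1$ gives at least $g(e^{-5})\ge e^{-5}\ge\epsilon/25$. Hence
$\kappa\ge\epsilon/25$.

\end{document}
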